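\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\diag}{diag}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\ii{{\mathrm i}}
\def\eps{\varepsilon}

\title[The law of diffusive entanglement growth]{Random Gaussian circuits, Wishart matrices and the law of diffusive entanglement growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

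\begin{document}

\begin{abstract}
In a one-dimensional random circuit of free fermions or free bosons, the entanglement entropy is expected to grow like a constant times $\sqrt t$. Previous work gives the order of growth of certain averaged R\'enyi entropies, and a replica computation of the averaged purity.

We determine the whole single-particle entanglement spectrum. For a large class of gates, including Haar matchgates, the eigenvalues $T$ have the asymptotic density $C\sqrt t/(T\sqrt{\log(1/T)})$, with $C$ explicit. This yields a law of large numbers, with exact constant, for the von Neumann entropy and for every R\'enyi entropy.

The density is identified by solving one model at every finite depth. For Haar linear optics acting on squeezed light, the numbers $\log(1/T)$ are distributed as the eigenvalues of a real Wishart matrix. In that model the entropies stay within $O(1)$ of their asymptotic value, and in particular have bounded variance.
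\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Notation}
We write $f\ll g$ when $|f|\le Cg$. Constants may depend on the circuit and on the test functions, but never on the depth or on the small parameters $\eps$ and $\delta$.

The adjoint of an operator $X$ is $X^*$, and $X^\top$ is the transpose of a complex matrix. The operator norm is $\|X\|$ and the Hilbert--Schmidt norm is $\|X\|_2$. Functions on $\Z$ are identified with multiplication operators. Finally, $\gamma_v$ is the centered Gaussian density of variance $v$, and $\Delta(x)=\prod_{i<j}(x_j-x_i)$.

\section{Statement of the problem}

Start a chain of quantum systems in a product state, apply $t$ layers of independent random nearest-neighbour gates, and cut the chain in two. If $\rho$ is the state of one half, entanglement is measured by the R\'enyi entropies
$$S_\alpha(t)=\frac1{1-\alpha}\log\Tr\rho^\alpha,\qquad \alpha>0 .$$
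The limit $\alpha\to1$ is the von Neumann entropy $S_1$.

For generic gates, the growth is linear in $t$. Nahum, Ruhman, Vijay and Haah \cite{NRVH} argued that free fermions are an exception, with growth of order $\sqrt t$. For free particles the state remains Gaussian, and $S_\alpha$ is a linear statistic of a finite random family of numbers $T_i\in[0,1]$. We call this family the entanglement spectrum. Let us review what is known about it before asking our question.

\subsection{Bosons}
Shou, Iosue, Wang, Galitski and Gorshkov consider the circuit of Gaussian boson sampling: equally squeezed modes go through a brick wall of Haar distributed beam splitters. Far from the ends of the chain, their result reads as follows.

\begin{thm}[\cite{SIWGG}]
The mean $\E S_2(t)$ lies between two positive multiples of $\sqrt t$. For every $k$, the bound $S_2(t)\le C_k\sqrt{t\log t}$ holds with probability $1-O(t^{-k})$.
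\end{thm}

Their proof expresses second moments of matrix entries through a classical random walk. It gives neither a constant nor a law of large numbers. They also report that, in simulations, the variance of $S_2$ appears to be roughly constant.

\subsection{Fermions}
Swann, Bernard and Nahum \cite{SBN} study a chain of Majorana modes with noisy couplings. They map $\E\Tr\rho^N$ to an $SO(2N)$ Heisenberg chain, and evaluate the case $N=2$ by a saddle point approximation. The outcome is the annealed quantity $-\log\E\, e^{-S_2}$. For numerical comparisons of annealed and quenched averages, see \cite{MIT}.

The averaged purity does not determine the entropy. Gates which merely permute the modes, with random signs, can have the same averaged purity as Haar gates, while all their $T_i$ equal $0$ or $1$.

Higher moments are the subject of the work of Hruza and Bernard \cite{HB} on the quantum symmetric exclusion process. By physics methods, they derive a hierarchy of evolution equations for cyclic products of matrix entries, and relate it to free probability. Our Section \ref{section:proof} rests on a rigorous hierarchy of this kind.

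\begin{question}\label{question}
Does $S_\alpha(t)/\sqrt t$ converge, in particular for $\alpha=1$, and to which constant? What is the limiting entanglement spectrum, and how does it depend on the gates? Is the variance of the entropy bounded in the model of \cite{SIWGG}?
\end{question}

\section{Statement of the main result}

\subsection{Definitions}
A single framework covers bosons and fermions. Each site $j\in\Z$ carries a copy of $\R^q$. Fix a compact group $H\subset O(q)$ containing $-1$, whose commutant $\F\subset\mathrm{End}(\R^q)$ is isomorphic to $\R$ or $\C$. For a real-linear operator $X$ on $\ell^2(\Z;\R^q)$, with blocks $X_{jk}$, set
$$a_j(X):=\int_H h^*X_{jj}h\,dh\in\F .$$
Traces are taken over $\R$, so that $\Tr(cX_{jj})=q\,\mathrm{Re}(c\,a_j(X))$ for $c\in\F$. We write $X^{[j]}$ for the compression of $X$ to the two sites $j,j+1$.

A \emph{gate} is a random $\F$-linear element $g\in O(2q)$, acting on two neighbouring sites. With $\Pi$ the projection onto the first site, let
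$$\zeta:=g^*\Pi g-\E\,g^*\Pi g .$$
The layer $L_n$ applies a copy of $g$ to each bond $(j,j+1)$ with $j\equiv n \bmod 2$. All copies are independent. The state at depth $t$ is
$$\Gamma_t:=O_t\Gamma_0O_t^*,\qquad O_t:=L_t\cdots L_1 .$$

\begin{definition}\label{def:admissible}
The circuit is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] The gate $g$ has the same law as $g^*$, and as $hgh^*$ for all $h\in H\times H$.
\item[(A2)] No non-zero vector is almost surely an eigenvector of $\zeta$.
\item[(A3)] The operator $\Gamma_0$ is orthogonal, has finite range and commutes with the shift by two sites. It satisfies $\Gamma_0^2=\eta\in\{1,-1\}$ and $a_0(\Gamma_0)+a_1(\Gamma_0)=0$. If $\F=\C$, it is linear or antilinear.
\end{enumerate}
\end{definition}

By (A1), the symmetric matrix $\E\,g^*\Pi g$ commutes with $H\times H$. Its trace is $q$, so it equals $\diag(1-b,b)$ in block form for some real $b$. Condition (A2) forces $0<b<1$. Since $g^*\Pi g$ is a projection,
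\begin{equation}\label{eq:zeta}
\E\,\zeta^2=b(1-b)\,\mathrm{Id}.
\end{equation}
We define the diffusion constant $\sigma^2:=b/(1-b)$.

\begin{example}\label{examples}
The following circuits are admissible.
\begin{enumerate}
\item \emph{Matchgates.} Here $q=2$, $H=O(2)$, the gate is Haar on $SO(4)$, and $\Gamma_0=\bigoplus_j\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ is the covariance matrix of the vacuum.
\item \emph{The noisy Majorana chain} of \cite{SBN}, with a fixed time step. Here $q=1$, $H=\{\pm1\}$, and $g$ is the rotation by an angle $\vartheta$ with an even density. The operator $\Gamma_0$ is the same antisymmetric matrix, now pairing neighbouring sites. We have $b=\E\sin^2\vartheta$.
\item \emph{Number-conserving fermions from the N\'eel state.} Here $\R^q=\C$, $H=U(1)$, the gate is Haar on $U(2)$, and $\Gamma_0=\diag((-1)^j)$.
\item \emph{Linear optics} \cite{SIWGG}. The gates are as in (3), and $\Gamma_0$ is complex conjugation. The covariance matrix of the state is $\cosh(2\kappa)+\sinh(2\kappa)\Gamma_t$, where $\kappa>0$ is the squeezing.
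\end{enumerate}
In the three Haar cases, $b=\frac12$ and $\sigma=1$. Condition (A2) holds because $gv$ is uniform on a sphere, hence almost never carried by one site. In case (2), a common eigenvector would confine $(\cos2\vartheta,\sin2\vartheta)$ to a line.
\end{example}

We cut the chain through a gate of the last layer, say at the bond $(0,1)$ or $(1,2)$ according to the parity of $t$. Across the other bonds, the last layer does not change the entanglement. Let $P_-$ and $P_+$ project onto the two halves. The operator
$$B_t:=P_-\Gamma_tP_+$$
has finite rank. The \emph{entanglement spectrum} $T_1\ge T_2\ge\cdots$ is the list of eigenvalues of $B_t^*B_t$, with real multiplicities.

The usual formulas for Gaussian states \cite{Peschel,Serafini} give
\begin{equation}\label{eq:entropy}
S_\alpha(t)=\frac12\sum_i f_\alpha(T_i),
\end{equation}
where, with $\alpha=1$ understood as a limit,
\begin{align*}
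f_\alpha(T)&=\frac{\log\left(N^\alpha+(1-N)^\alpha\right)}{1-\alpha},& N&=\frac{1-\sqrt{1-T}}2 &&\text{for fermions},\\
f_\alpha(T)&=\frac{\log\left((N+1)^\alpha-N^\alpha\right)}{\alpha-1},& N&=\frac{\sqrt{1+T\sinh^2 2\kappa}-1}2 &&\text{for bosons}.
\end{align*}

\subsection{Main result}

\begin{thm}[Main Theorem]\label{thm:main}
Consider an admissible circuit. Let $f$ be continuous on $[0,1]$, with $f(T)\ll T^a$ for some $a>0$. Then, in $L^1$,
$$\frac1{\sqrt t}\sum_i f(T_i)\ \underset{t\to\infty}{\longrightarrow}\ \frac{q\sigma}{\pi}\int_0^1\frac{f(T)\,dT}{T\sqrt{\log(1/T)}} .$$
In particular, for every $\alpha>0$,
$$\frac{S_\alpha(t)}{\sqrt t}\longrightarrow c_\alpha:=\frac{q\sigma}{2\pi}\int_\R f_\alpha(e^{-y^2})\,dy .$$
\end{thm}

For Haar matchgates, $c_2=\Li_{3/2}(1/2)/\sqrt\pi\approx0.35$, and the von Neumann constant is $c_1\approx0.45$. For linear optics, $c_2=-\Li_{3/2}(-\sinh^22\kappa)/(2\sqrt\pi)$. The same polylogarithm governs the current of the classical symmetric exclusion process \cite{DG}.

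For linear optics, we can say much more.

\begin{thm}[Exact law]\label{thm:exact}
Consider Example \ref{examples}(4), at any depth $t\ge1$.
\begin{enumerate}
\item[(i)] The non-zero $T_i$ are $e^{-x_1},\dots,e^{-x_t}$, each counted twice. The $x_i$ are jointly distributed as the eigenvalues of $GG^\top$, where $G$ is a $t\times(t+1)$ matrix of independent standard real Gaussians.
\item[(ii)] Let $F$ be smooth on $[0,\infty)$. Assume that, for some $a>0$, $F$ and all its derivatives are $O(e^{-2ax})$. Then
$$\E\Big|\sum_{i=1}^tF(x_i)-\frac{\sqrt t}\pi\int_0^\infty F(x)\frac{dx}{\sqrt x}\Big|^2\ll1 .$$
In particular, $\sup_t\E\,|S_\alpha(t)-c_\alpha\sqrt t|^2<\infty$ for every $\alpha>0$.
\end{enumerate}
\end{thm}

Together, these theorems answer Question \ref{question}.

\begin{rmk}
Some condition such as (A2) is needed, as signed permutation gates show. We work at a fixed time step and do not treat the continuous-time limit. The error $O(1)$ is proved only for linear optics.
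\end{rmk}

\subsection{Structure of the paper}
Section \ref{section:exact} proves Theorem \ref{thm:exact}. Section \ref{section:local} shows that an admissible circuit turns any bounded operator into one which locally looks like a scalar. In Section \ref{section:proof}, we deduce that the moments of the spectrum have limits which do not depend on the circuit. Their values are then read off from Theorem \ref{thm:exact}.

\section{Linear optics and Wishart matrices: Proof of Theorem \ref{thm:exact}}\label{section:exact}

View $O_t$ as a complex unitary operator. Then $\Gamma_tz=W\bar z$, where $W=O_tO_t^\top$ is symmetric and unitary.

Translate the cut to the bond $(t,t+1)$. The backward light cone of the last gate on this bond is a \emph{triangle of size $t$}: its $n$-th layer acts on
$$(n,n+1),\ (n+2,n+3),\ \dots,\ (2t-n,2t-n+1).$$
The other gates can be applied after the triangle and none of them crosses the cut, so they do not affect the spectrum. We discard them.

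Let $Z_m$ be the block of $W$ on the sites $m+1,\dots,2m$, for the triangle of size $m$. By unitarity, the numbers $e^{-x_i}$ are the eigenvalues of $1-Z_tZ_t^*$.

\subsection{The law of the diagonal block}
A positive definite $m\times m$ matrix can be written $A=\beta\beta^*$ with $\beta$ upper triangular. We set $d_i(A):=|\beta_{ii}|^2$.

\begin{proposition}\label{prop:density}
With respect to Lebesgue measure on complex symmetric matrices, $Z_m$ has a density proportional to
$$\mathbf 1_{\{\|Z\|<1\}}\prod_{i=1}^m d_i(1-ZZ^*)^{\frac12-i}.$$
\end{proposition}

\begin{proof}
Let $C=gg^\top$, with $g$ Haar on $U(2)$. Its entry $c_{22}$ is the sum of the squared coordinates of a uniform unit vector of $\C^2$. In suitable unitary coordinates this sum reads $2z_1z_2$, with $|z_1|^2$ uniform on $[0,1]$. Hence
$$\tau_0:=|c_{12}|^2=1-|c_{22}|^2$$
has the law of $(1-2|z_1|^2)^2$, and $c_{22}$ has a density proportional to $\tau_0^{-1/2}$ on the unit disc. This is the case $m=1$. We continue by induction.

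\medskip
\textbf{Step 1: Adding a staircase.} The triangle of size $m+1$ is the triangle of size $m$, followed by a gate on $(2m+1,2m+2)$, and then by gates $g^{(i)}$ on $(m+i,m+i+1)$ for $i=m,\dots,1$. Writing $Z=Z_m$ and $Z'=Z_{m+1}$, we get
$$Z'=R(Z\oplus C)R^\top=\begin{pmatrix}MZM^\top+c_{11}ww^\top&c_{12}w\\ c_{12}w^\top&c_{22}\end{pmatrix},\qquad R=\begin{pmatrix}M&w&0\\0&0&1\end{pmatrix}.$$
Here $(M\ w)$ is the unitary matrix of the gates $g^{(i)}$ with its first row removed. The $m\times m$ matrix $M$ is upper triangular, and
$$M_{ii}=g^{(i)}_{21},\qquad w_i=g^{(i)}_{22}\prod_{k>i}g^{(k)}_{12}.$$
The variables $\tau_i:=|M_{ii}|^2$, $1\le i\le m$, are independent and uniform on $[0,1]$. We have $|w_i|^2=(1-\tau_i)\prod_{k>i}\tau_k$, and the $w_i$ have independent uniform phases. Thus $w$ has a density proportional to $\prod_i\tau_i^{1-i}$ on the unit ball. It follows that the last column of $Z'$ has a density proportional to
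\begin{equation}\label{eq:column}
\tau_0^{-m-\frac12}\prod_{i=1}^m\tau_i^{1-i}
\end{equation}
on the unit ball of $\C^{m+1}$. Note that $\tau_0,\dots,\tau_m$ are functions of this column.

\medskip
\textbf{Step 2: The new pivots.} We have $RR^*=1$ and $R^*R=1-uu^*$. The unit vector $u$ satisfies $u_{m+2}=0$ and $|u_{m+1}|^2=1-|w|^2=\tau_1\cdots\tau_m$. For any symmetric $Z$, contraction or not, this gives
$$1-Z'Z'^*=\big(M(1-ZZ^*)M^*\oplus0\big)+vv^*,\qquad v=R(Z\oplus C)\bar u .$$
The last entry of $v$ is $c_{12}\bar u_{m+1}\ne0$. Taking the Schur complement of the last diagonal entry, we see that $\|Z'\|<1$ if and only if $\|Z\|<1$. In that case, with $d_i=d_i(1-ZZ^*)$ and $d_i'=d_i(1-Z'Z'^*)$,
$$d'_i=\tau_id_i\quad(i\le m),\qquad d'_{m+1}=\tau_0\tau_1\cdots\tau_m .$$

\medskip
\textbf{Step 3: The Jacobian.} The map $Z\mapsto MZM^\top$ has real Jacobian $|\det M|^{2(m+1)}$. Conditionally on the new gates, the upper left block of $Z'$ therefore has a density proportional to
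$$\mathbf 1_{\{\|Z'\|<1\}}\prod_{i=1}^m(d'_i/\tau_i)^{\frac12-i}\,\tau_i^{-m-1},$$
with a deterministic normalizing constant. This depends on the gates only through the last column of $Z'$. Multiplying by \eqref{eq:column} yields
$$\mathbf 1_{\{\|Z'\|<1\}}\,(\tau_0\tau_1\cdots\tau_m)^{-m-\frac12}\prod_{i=1}^m(d'_i)^{\frac12-i},$$
which is the claim for $m+1$.
\end{proof}

\subsection{Proof of (i): The spherical function}
We use two classical formulas. In the decomposition $Z=k\diag(\sqrt{1-y_i})k^\top$, with $k\in U(t)$, Lebesgue measure is proportional to $|\Delta(y)|\,dy\,dk$ \cite{Hua}. Moreover, the Gelfand--Naimark formula \cite[Chapter IV]{Helgason} states that
$$\int_{U(t)}\prod_{i=1}^td_i\big(k\diag(y)k^*\big)^{z_i-i+1}dk=C_t\,\frac{\det(y_j^{z_i})}{\Delta(y)\Delta(z)} .$$
It holds for all $z\in\C^t$, by continuity when coordinates coincide.

Since $1-ZZ^*=k\diag(y)k^*$, Proposition \ref{prop:density} corresponds to $z_1=\dots=z_t=-\frac12$. At this point, the right-hand side is proportional to
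$$\frac{\Delta(\log y)}{\Delta(y)}\prod_iy_i^{-1/2}.$$
The two factors $\Delta(y)$ cancel. In the variables $x_i=-\log y_i$, we are left with the density
\begin{equation}\label{eq:LOE}
\mathrm{const}\cdot|\Delta(x)|\prod_ie^{-x_i/2},\qquad x_i>0 .
\end{equation}
This is the eigenvalue density of $GG^\top$, and (i) is proved.

\begin{rmk}
Averaging a character of the triangular group into this particular spherical function is the device by which Bougerol and Jeulin \cite{BJ} identify radial parts on complex symmetric spaces. The ensemble \eqref{eq:LOE} is also familiar from point-to-line last passage percolation \cite{BR}, which lives on the same triangle.
\end{rmk}

\subsection{Proof of (ii): Linear statistics}
We may assume $a\le\frac12$.

\medskip
\textbf{Step 1: Reductions.} Superpose two independent samples of \eqref{eq:LOE} and list the $2t$ points in decreasing order. Forrester and Rains \cite{FR} proved that the points of even rank have a density proportional to $\Delta(x)^2\prod_ie^{-x_i}$.

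The sum of $F$ over all points differs from twice the sum over even ranks by at most $\int|F'|$. Also, $\E(Y+Y')^2\ge2\E Y^2$ for independent real variables with the same law. It therefore suffices to prove (ii) for the density $\Delta(x)^2\prod_i e^{-x_i}$.

The function $e^{ax}F(x)$ extends to a Schwartz function on $\R$. By Fourier inversion, it is enough to treat $F(x)=e^{-zx}$ with $\mathrm{Re}\,z=a$, with a bound polynomial in $|z|$.

The new process is determinantal with respect to $e^{-x}dx$. Its kernel is $K(x,y)=\sum_{k<t}\ell_k(x)\ell_k(y)$, where the $\ell_k$ are the Laguerre polynomials. Their generating function gives
$$\sum_{j,k}u^jv^k\int_0^\infty\ell_j\ell_k\,e^{-(1+z)x}dx=\frac1{1-uv+z(1-u)(1-v)}.$$
The diagonal of this series is $\big((1-w)((1+z)^2-(1-z)^2w)\big)^{-1/2}$, with $w=uv$. Equivalently,
\begin{equation}\label{eq:Ik}
I_k(z):=\int_0^\infty\ell_k^2\,e^{-(1+z)x}dx=\frac2{\pi(1+z)}\int_0^{\pi/2}(1-\lambda\sin^2\omega)^kd\omega ,
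\end{equation}
where $\lambda:=4z/(1+z)^2$.

\medskip
\textbf{Step 2: The mean.} Summing over $k<t$ and setting $y=\tan\omega$,
$$\E\sum_ie^{-zx_i}=\frac{1+z}{2\pi z}\int_0^\infty\big(1-A(y)^t\big)\frac{dy}{y^2},\qquad A(y)=1-\frac{\lambda y^2}{1+y^2}.$$
Replacing $A(y)$ by $e^{-\lambda y^2}$ gives exactly $\sqrt{t/(\pi z)}$, the announced main term.

To bound the error, put $\nu=1-|1-\lambda|=4a/|1+z|^2$. Both $|A(y)|$ and $|e^{-\lambda y^2}|$ are at most $1$. For $y\le1$ they are at most $e^{-\nu y^2/2}$, and $A(y)-e^{-\lambda y^2}\ll y^4$. The error is thus
$$\ll1+\int_0^1ty^2e^{-(t-1)\nu y^2/2}dy\ll\nu^{-3/2}\ll|1+z|^3 .$$

\medskip
\textbf{Step 3: The variance.} For $0<r\le1$, formula \eqref{eq:Ik} gives
$$I_t(r)\ll(tr)^{-1/2},\qquad I_t'(r)\ll t^{-1/2}r^{-3/2}.$$
Multiply the equation $(xe^{-x}\ell_t')'=-te^{-x}\ell_t$ by $xe^{-rx}\ell_t$ and integrate by parts:
$$\int x^2\ell_t'^2e^{-(1+r)x}dx=-tI_t'(r)+\frac12\int\big(x(1-rx)e^{-(1+r)x}\big)'\ell_t^2\,dx .$$
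The derivative in the last integral is $\ll(1+x)e^{-(1+r/2)x}$, so the right-hand side is $\ll t^{1/2}r^{-3/2}$. As $x\ell_t'=t(\ell_t-\ell_{t-1})$, we obtain
$$J_t(r):=\int(\ell_t-\ell_{t-1})^2e^{-(1+r)x}dx\ll(tr)^{-3/2}.$$

The variance equals $\frac12\iint|e^{-zx}-e^{-zy}|^2K(x,y)^2e^{-x-y}dx\,dy$. We have
$$|e^{-zx}-e^{-zy}|\le|z|\,|x-y|\int_0^1e^{-aux-a(1-u)y}du,$$
while the Christoffel--Darboux formula reads
$$(x-y)K(x,y)=t\,\big[\ell_t(x)\,(\ell_t-\ell_{t-1})(y)-(\ell_t-\ell_{t-1})(x)\,\ell_t(y)\big].$$
By Minkowski's inequality, the standard deviation is
$$\ll|z|\,t\int_0^1I_t(2au)^{1/2}J_t(2a(1-u))^{1/2}du\ll|z|\int_0^1\frac{du}{u^{1/4}(1-u)^{3/4}}\ll|z| .$$
This proves the estimate in (ii). It applies to $F(x)=f_\alpha(e^{-x})$, because $N$ is $T$ times a smooth positive function of $T\in[0,1]$. \qed

\section{Local equilibrium}\label{section:local}

From now on the circuit is any admissible one. In this section, $O$ is a product of $u\ge1$ consecutive layers. By (A1), $O^*$ is also distributed as such a product.

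\subsection{The underlying random walk}
Let $j'$ be the partner of the site $j$ in layer $n$. For a real function $D$ on $\Z$, define $(\mathsf P_nD)(j)=(1-b)D(j)+bD(j')$. Then
\begin{equation}\label{eq:layer}
L_n^*DL_n=\mathsf P_nD+\bigoplus_{j\equiv n}\big(D(j)-D(j+1)\big)\zeta_{n,j},
\end{equation}
with independent copies $\zeta_{n,j}$ of $\zeta$. Consequently $p(j,k):=\E\|O_{jk}\|_2^2/q$ is a product of $u$ of the symmetric Markov kernels $\mathsf P_n$.

The walk with these transitions has the harmonic coordinate
$$\chi_n(j):=j-\tfrac12\sigma^2(j'-j).$$
Indeed, a direct computation gives
\begin{equation}\label{eq:harmonic}
\mathsf P_n\chi_n=\chi_{n-1},\qquad|\chi_n(j')-\chi_n(j)|=\frac1{1-b}.
\end{equation}
In this coordinate the walk is a martingale, with bounded increments of conditional variance $\sigma^2$. For some $c_0>0$, we have
\begin{equation}\label{eq:walk}
\sum_{k:\,|k-j|\ge m}p(j,k)\ll e^{-c_0m^2/u},\qquad p(j,k)-\gamma_{\sigma^2u}(j-k)\ll\frac1u .
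\end{equation}

The first bound is Azuma's inequality. The second is the local limit theorem for a persistent walk, which we recall. The successive gates visited move by $\pm1$, keeping their direction with probability $b$, and a site is the same datum as a gate and an exit direction. The $2\times2$ Fourier matrix of this walk has trace $2b\cos\omega$ and determinant $2b-1$. Its spectral radius is less than $1$ for $0<|\omega|\le\pi/2$. Near $0$, its top eigenvalue is $\exp(-\sigma^2\omega^2/2+O(\omega^4))$, and the entries of the eigenprojection are $\frac12+O(\omega)$. Fourier inversion gives the bound.

Combining the two parts of \eqref{eq:walk},
\begin{equation}\label{eq:l1}
\sum_k|p(j,k)-\gamma_{\sigma^2u}(j-k)|\ll u^{-1/2}\log(2u).
\end{equation}

\subsection{Spreading of a single particle}
The next lemma is where the full strength of (A2) is used.

\begin{lemma}\label{lemma:spreading}
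Let $z$ be a unit vector and $e_k=|(Oz)_k|^2$. Uniformly in $z$ and in real functions $|D|\le1$,
$$\E\sum_ke_k^2\ll u^{-1/3},\qquad\Var\sum_kD(k)e_k\ll u^{-1/4}.$$
\end{lemma}

\begin{proof}
Number the layers $1,\dots,u$, and let $e(n)$ be the profile after $n$ layers. By \eqref{eq:layer},
\begin{equation}\label{eq:energy}
e(n)=\mathsf P_ne(n-1)+\sum_j\xi_{n,j}(\mathbf 1_j-\mathbf 1_{j+1}).
\end{equation}
The sum runs over the bonds of layer $n$, and $\xi_{n,j}=\langle v,\zeta_{n,j}v\rangle$, where $v$ is the vector entering the gate. Given the past, these variables are independent and centered.

By Cauchy--Schwarz and \eqref{eq:zeta}, $\E\langle v,\zeta v\rangle^2\le b(1-b)|v|^4$. Condition (A2) excludes equality for $v\neq0$. By compactness, there is $\theta<1$ such that
$$\E\langle v,\zeta v\rangle^2\le\theta\,b(1-b)|v|^4 .$$

Introduce the quadratic form $Q_n(e)=\sum_j(e_j+e_{j+1})^2$, summed over the bonds of layer $n+1$. Put $y_n=\E Q_n(e(n))$. For a bond $(j,j+1)$ of layer $n$, the quantity
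$$\mu(r):=b(1-b)\,Q_{n+r}\big(\mathsf P_{n+r}\cdots\mathsf P_{n+1}(\mathbf 1_j-\mathbf 1_{j+1})\big)\ge0$$
depends only on $r$. Orthogonality of the terms in \eqref{eq:energy} gives
\begin{equation}\label{eq:renewal}
y_u\le Q_u(\E e(u))+\theta\sum_{n=1}^u\mu(u-n)\,y_{n-1}.
\end{equation}

To find the mass of $\mu$, repeat the computation with $e(n)$ the indicator of the position of the classical walk. Equation \eqref{eq:energy} still holds, now with $\sum_j\E\xi_{n,j}^2=b(1-b)$ and $Q_n(e(n))=1$. Therefore
$$1-\sum_{r<u}\mu(r)=Q_u(\mathsf P_u\cdots\mathsf P_1\mathbf 1_j)\ll u^{-1/2}$$
for every $j$, the last bound coming from \eqref{eq:walk}. Thus $\mu(r)=\P(R=r+1)$ for a random integer $R\ge1$ with $\P(R>u)\ll u^{-1/2}$.

By convexity, the first term in \eqref{eq:renewal} is at most $\P(R>u)$. Induction on $u$ then gives $y_u\le\E\,\theta^{N_u}$, where $N_u$ counts the renewals in $[1,u]$ for steps distributed as $R$. For every integer $K\geq1$,
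$$y_u\le\theta^K+K\,\P(R>u/K).$$
Taking $K$ of order $\log u$ yields $y_u\ll u^{-1/3}$, and hence the first claim.

By \eqref{eq:l1}, after $r$ smoothing steps the increments of $D$ between neighbouring sites are $\ll(1+r)^{-1/2}\log(2+r)$. So \eqref{eq:energy} gives
$$\Var\sum_kD(k)e_k\ll\sum_{n=1}^u\frac{\log^2(2+u)}{1+u-n}\,y_{n-1}\ll u^{-1/4}.\qedhere$$
\end{proof}

\subsection{Bounded operators become locally scalar}

\begin{lemma}\label{lemma:local}
As $u\to\infty$, uniformly in $j$ and in deterministic real-linear operators with $\|X\|\le1$,
$$\E\Big\|(OXO^*)^{[j]}-\sum_k\gamma_{\sigma^2u}(j-k)\,a_k(X)\Big\|\longrightarrow0 .$$
\end{lemma}

\begin{proof}
Let $v,w$ be unit vectors carried by $\{j,j+1\}$, and put $x=O^*v$, $y=O^*w$. We must estimate $\langle x,Xy\rangle$.

Let $h=\bigoplus_kh_k$, where the $h_k$ are Haar on $H$, independent of each other and of $O$. Let $h'$ be obtained by replacing $h_j$ and $h_{j+1}$ by $1$. By (A1), $(h'x,h'y)$ has the law of $(x,y)$. By \eqref{eq:walk}, the expected mass of $x$ and $y$ on $\{j,j+1\}$ is $\ll u^{-1/2}$. We may therefore study $\langle hx,Xhy\rangle$ instead.

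Conditionally on $x$ and $y$, its mean is $\langle x,ay\rangle$, where $a=\diag(a_k(X))$. In the sum $\sum_{k,l}\langle h_kx_k,X_{kl}h_ly_l\rangle$, the diagonal terms are independent. Off-diagonal terms attached to different pairs $\{k,l\}$ are orthogonal, since $-1\in H$. The conditional variance is thus
$$\ll\sum_{k,l}|x_k|^2\|X_{kl}\|_2^2\,|y_l|^2\le q\max_l|y_l|^2 .$$
Its expectation tends to $0$ by Lemma \ref{lemma:spreading}.

It remains to treat $\langle x,ay\rangle$. If $a$ is real and $v=w$, this variable concentrates at its mean by Lemma \ref{lemma:spreading}. By \eqref{eq:l1}, the mean is $\sum_k\gamma_{\sigma^2u}(j-k)a_k+o(1)$. Polarization handles $v\ne w$. When $\F=\C$, the imaginary part of $a$ is treated by replacing $w$ with $\ii w$, as $\ii$ commutes with $O$.
\end{proof}

\section{Universality: Proof of Main Theorem \ref{thm:main}}\label{section:proof}

\subsection{Traces of smooth words}

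\begin{proposition}\label{prop:words}
Let $\varphi_1,\dots,\varphi_p$ be real Schwartz functions, acting as multiplication by $\varphi_i(\eps j)$. Let $c=1$, or $c\in\{1,\ii\}$ if $\F=\C$. If $\eps\to0$ and $\sigma^2\eps^2n\to s\ge0$, then
$$\Phi:=\frac\eps q\Tr\big(c\,\varphi_1\Gamma_n\varphi_2\Gamma_n\cdots\varphi_p\Gamma_n\big)$$
converges in $L^1$ to a constant. The limit vanishes unless $c=1$ and $p$ is even. In that case it equals $\eta^{p/2}\Lambda_s(\varphi_1,\dots,\varphi_p)$, where $\Lambda_s$ is the same for all admissible circuits.
\end{proposition}

\begin{proof}
We argue by induction on $p$. For $p=1$, Steps 2 and 3 below are empty.

\medskip
\textbf{Step 1: Expansion over one layer.} For $0\le m\le n$, put
$$\varphi_{i,m}=e^{\frac12\sigma^2\eps^2(n-m)\partial^2}\varphi_i,\qquad D^i_m(j)=\varphi_{i,m}(\eps\chi_m(j)),$$
and
$$\Phi_m=\frac\eps q\Tr\big(cD_m^1\Gamma_m\cdots D^p_m\Gamma_m\big).$$
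Then $\Phi_n=\Phi+O(\eps)$. Since $\Gamma_0$ has finite range, the commutators $[\Gamma_0,D_0^i]$ have bounded trace norm. By (A3), $\Phi_0$ tends to $0$ for odd $p$, and to
$$\eta^{p/2}\,\mathrm{Re}(c)\int_\R\prod_ie^{s\partial^2/2}\varphi_i$$
for even $p$. This has the required form.

Let $w_j=(1+\eps^2j^2)^{-1}$. Taylor's formula and \eqref{eq:harmonic} give $\mathsf P_mD^i_m=D^i_{m-1}+O(\eps^3w_j)$. Hence, by \eqref{eq:layer},
$$L_m^*D^i_mL_m=D^i_{m-1}+\Xi^i+O(\eps^3w_j),\qquad\Xi^i=\bigoplus_{j\equiv m}\nabla^i_j\,\zeta_{m,j},$$
where
$$\nabla^i_j:=D^i_m(j)-D^i_m(j+1)=-\frac{\eps\,\varphi_{i,m}'(\eps j)}{1-b}+O(\eps^2w_j).$$

Insert this in $\Phi_m$, using $\Gamma_m=L_m\Gamma_{m-1}L_m^*$, and expand. The term of order zero is $\Phi_{m-1}$. We sum the other terms over the $O(\eps^{-2})$ values of $m$, noting that $\eps\sum_jw_j\ll1$.
\begin{itemize}
\item A term containing a remainder, or at least three factors $\Xi$, is $O(\eps^3)$. These terms add up to $O(\eps)$.
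\item A term with one factor $\Xi$ is a sum of conditionally independent centered variables of size $O(\eps^2w_j)$. These terms form a martingale of variance $O(\eps)$.
\item A term with two factors $\Xi$ is $O(\eps^2)$. Replacing each by its conditional mean costs a martingale of variance $O(\eps^2)$.
\end{itemize}
Up to an error tending to $0$ in $L^1$, we conclude that $\Phi_n-\Phi_0$ equals
\begin{equation}\label{eq:drift}
\sum_{i<l}\pm\frac\eps q\sum_{m=1}^n\sum_{j\equiv m}\nabla_j^i\nabla^l_j\ \E_\zeta\Tr\big(c\,\zeta X^{[j]}\zeta Y^{[j]}\big).
\end{equation}
Here $X=\Gamma D^{i+1}\Gamma\cdots D^{l-1}\Gamma$ is the word lying between the positions $i$ and $l$, and $Y$ is the word lying cyclically between $l$ and $i$. Both are taken at time $m-1$, and both contain fewer than $p$ letters $\Gamma$. The signs come from moving $c$ across the letters $\Gamma$, and are all $+$ if $c=1$.

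\medskip
\textbf{Step 2: Replacing blocks by scalars.} Fix $0<\delta<1$, and let $u=\lfloor\delta/(\sigma\eps)^2\rfloor$. The terms of \eqref{eq:drift} with $m\le u$ contribute $O(\delta)$.

For $m>u$, let $O=L_{m-1}\cdots L_{m-u}$. Let $X'$ be the word $X$ with each $\Gamma_{m-1}$ replaced by $\Gamma_{m-1-u}$. It is independent of $O$. Moreover, $O^*XO$ is obtained from $X'$ by replacing each factor $D$ with $O^*DO$. For each such factor, $\sum_j|D(j+k)-D(j)|^2\ll\eps k^2$. By \eqref{eq:walk},
$$\E\|O^*DO-D\|_2^2=q\sum_{j,k}p(j,k)\,|D(j)-D(k)|^2\ll\eps u\ll\delta/\eps .$$
Thus $\eps\,\E\|X-OX'O^*\|_2^2\ll\delta$. Define
$$\alpha_j:=\sum_k\gamma_{\sigma^2u}(j-k)\,a_k(X')\in\F .$$
By Cauchy--Schwarz, and Lemma \ref{lemma:local} applied conditionally on $X'$,
$$\eps\sum_jw_j\,\E\|X^{[j]}-\alpha_j\|\ll\sqrt\delta+o(1),$$
uniformly in $m$, as $\eps\to0$. The same holds for $Y$, with scalars $\beta_j$.

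Scalars commute with $\zeta$, so \eqref{eq:zeta} gives
$$\E_\zeta\Tr(c\,\zeta\alpha_j\zeta\beta_j)=2q\,b(1-b)\,\mathrm{Re}(c\,\alpha_j\beta_j).$$
Up to an error $O(\sqrt\delta)+o(1)$ in $L^1$, the sum \eqref{eq:drift} is therefore
\begin{equation}\label{eq:riemann}
\sum_{i<l}\pm\sum_{u<m\le n}\sigma^2\eps^2\sum_{j\equiv m}2\eps\ \varphi'_{i,m}(\eps j)\,\varphi'_{l,m}(\eps j)\ \mathrm{Re}(c\,\alpha_j\beta_j).
\end{equation}
The weights $\sigma^2\eps^2$ and $2\eps$ are exactly the meshes of the variables $r=\sigma^2\eps^2m$ and $x=\eps j$.

\medskip
\textbf{Step 3: Induction.} For $c'\in\F$, we have
$$\mathrm{Re}(c'\alpha_j)=\frac\eps q\Tr\big(c'\,\gamma_{\sigma^2\eps^2u}(\eps j-\eps\,\cdot)\,X'\big).$$
Let $\sigma^2\eps^2m\to r\in(\delta,s)$ and $\eps j\to x$. Up to a deterministic $o(1)$, this is a trace of the type $\Phi$ with fewer than $p$ letters, at time $r-\delta$. Its test functions are $\gamma_\delta(x-\cdot)$ and some of the $e^{(s-r)\partial^2/2}\varphi_k$.

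By the induction hypothesis, $\alpha_j$ converges in $L^1$ to a real constant. This constant is $0$ if $l-i$ is odd. Otherwise it is $\eta^{(l-i)/2}$ times a number independent of the circuit. The same holds for $\beta_j$, with $p-(l-i)$ letters. These scalars are uniformly bounded, so dominated convergence in $(r,x)$ applies to \eqref{eq:riemann}.

\medskip
\textbf{Step 4: Conclusion.} If $c=\ii$ or $p$ is odd, the limits of $\Phi_0$ and of \eqref{eq:riemann} are zero. Hence $\limsup\E|\Phi|\ll\sqrt\delta$, and we let $\delta\to0$. Otherwise, we have found a number $\Lambda^\delta$, independent of the circuit, such that
$$\limsup_{\eps\to0}\E|\Phi-\eta^{p/2}\Lambda^\delta|\ll\sqrt\delta .$$
This forces $|\Lambda^\delta-\Lambda^{\delta'}|\ll\sqrt\delta+\sqrt{\delta'}$, and $\Lambda_s:=\lim_{\delta\to0}\Lambda^\delta$ has the required property.
\end{proof}

\subsection{Small eigenvalues}
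The functions $f_\alpha$ are singular at $0$ for $\alpha\le1$, so we need to control the small $T_i$. Let $P_\pm^k$ be $P_\pm$ with the $k$ sites closest to the cut removed.

\begin{lemma}\label{lemma:tails}
There is $c_0>0$ such that, for all $k\ge0$ and $t\geq1$,
$$\E\|P_-^kB_t\|_2^2+\E\|B_tP_+^k\|_2^2\ll\sqrt t\,e^{-c_0k^2/t}.$$
For each $0<a\le1$, we have $\E\sum_iT_i^a\ll\sqrt t$.
\end{lemma}

\begin{proof}
In $P_-^kO_t\Gamma_0O_t^*P_+$, insert $1=\mathbf 1_{>-k/2}+\mathbf 1_{\le-k/2}$ to the left of $\Gamma_0$. If $\Gamma_0$ has range $R$, this gives
$$\|P^k_-B_t\|_2\le\|P_-^kO_t\mathbf 1_{>-k/2}\|_2+\|P_+O_t\mathbf 1_{\le-k/2+R}\|_2 .$$
The mean square of each term is $q$ times a sum of $p(j,j')$, where $j$ and $j'$ run over two opposite half-lines at distance $k/2-O(1)$. The Gaussian tail in \eqref{eq:walk} gives the bound. The other side is symmetric.

The operator $B_t-P_-^kB_t$ has rank at most $qk$. Hence $\sum_{i>qk}T_i\le\|P_-^kB_t\|_2^2$. Split the indices into consecutive groups of length $q\lceil\sqrt t\rceil$, numbered $m=0,1,\dots$. By H\"older's and Jensen's inequalities, the $m$-th group contributes $O(\sqrt t\,e^{-ac_0m^2})$ to $\E\sum_iT_i^a$. This is summable in $m$.
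\end{proof}

\subsection{End of the proof}
Set $\eps=1/(\sigma\sqrt t)$. For $0<\delta<1$, choose smooth functions $0\le\psi_\pm\le1$, compactly supported in $\pm(0,\infty)$ and equal to $1$ on $\pm[\delta,1/\delta]$. Let $B'=\psi_-\Gamma_t\psi_+$. For small $\eps$, we have $B'=\psi_-B_t\psi_+$.

There are $O(\delta/\eps)$ sites with $|\eps j|<\delta$, and Lemma \ref{lemma:tails} controls the sites with $|\eps j|>1/\delta$. Therefore
$$\limsup_{t\to\infty}\eps\,\E\|B_t-B'\|_2^2\ll\delta,\qquad\eps\,\E\|B'\|_2^2\le\eps\,\E\|B_t\|_2^2\ll1 .$$
Fix $k\ge1$. As $B_t$ and $B'$ are contractions,
$$|\Tr(B_t^*B_t)^k-\Tr(B'^*B')^k|\le2k\,\|B_t-B'\|_2\,\|B_t\|_2 .$$
Since $\Gamma_t^*=\eta\Gamma_t$, we also have
$$\Tr(B'^*B')^k=\eta^k\Tr(\psi_+^2\Gamma_t\psi_-^2\Gamma_t)^k .$$
Apply Proposition \ref{prop:words} with $p=2k$ and $s=1$. The two factors $\eta^k$ cancel. Letting $\delta\to0$ as in Step 4 above, we obtain a constant $m_k$, common to all admissible circuits, such that
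$$\frac1{q\sigma\sqrt t}\sum_iT_i^k\longrightarrow m_k\qquad\text{in }L^1 .$$

Linear optics is admissible, with $q=2$ and $\sigma=1$. Theorem \ref{thm:exact}, with $F(x)=e^{-kx}$, identifies
$$m_k=\frac1{\sqrt{\pi k}}=\frac1\pi\int_0^1\frac{T^k\,dT}{T\sqrt{\log(1/T)}} .$$
This proves the Main Theorem for polynomials vanishing at $0$.

Finally, let $f$ be continuous with $f(T)\ll T^a$, where we may take $a\le1$. Cut $f$ off near $0$, and approximate the remaining function divided by $T$ uniformly by a polynomial. For any $\delta>0$, this produces a polynomial $\tilde f$ with
$$|f(T)-\tilde f(T)|\le\delta\,T^{a/2}\qquad\text{on }[0,1].$$
By Lemma \ref{lemma:tails}, replacing $f$ with $\tilde f$ changes $t^{-1/2}\sum_if(T_i)$ by $O(\delta)$ in $L^1$. It also changes the limiting integral by $O(\delta)$. The convergence follows. Each $f_\alpha$ satisfies the hypothesis with $a=\min(\alpha,\frac12)$, so \eqref{eq:entropy} gives the statement on entropies. \qed

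\end{document}
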